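\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[all]{xy}
\usepackage[textwidth=13.5cm, textheight=21cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thrm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
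\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\tE}{\widetilde E}
\newcommand{\SpG}{\mathbf{Sp}^G_{\bQ}}
\newcommand{\GSp}{SO(3)\text{--}\mathrm{Sp}}

\begin{document}
\title[The algebraic model for rational $SO(3)$--spectra]{A short proof of the algebraic model for rational $SO(3)$--spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\c{e}dziorek proved that rational $SO(3)$--spectra are Quillen equivalent to differential objects in Greenlees's abelian category $\cA(SO(3))$. We give a short direct proof. It rests on a recognition theorem: a stable $\infty$--category with compact generators of a certain shape is determined by a small table of maps in its homotopy category. In topology the table lists the homology of Weyl groups and of fixed point sets in $S^2$ and $\bR P^2$. In algebra it is read off from two--term complexes. The proof uses no previously known algebraic model for equivariant spectra.
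\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\textbf{Algebraic models for rational $G$--spectra}}
For a compact Lie group $G$, equivariant cohomology theories with values in rational vector spaces are represented by rational $G$--spectra. Greenlees conjectured that their homotopy theory is algebraic. There should be a graded abelian category $\cA(G)$, built from the subgroups of $G$, whose category $d\cA(G)$ of differential objects is Quillen equivalent to rational $G$--spectra. For $G=SO(3)$ this is a theorem of K\c{e}dziorek \cite{Ked}, and our purpose is to give it a simpler proof.\\

\paragraph{\textbf{Existing work}}
Greenlees constructed the abelian categories for $SO(2)$ and $SO(3)$ and compared their derived categories with the homotopy categories of spectra \cite{GrS1,GrSO3}. The proof in \cite{Ked} builds on the Quillen equivalences for $SO(2)$ \cite{BGKS}, for $O(2)$ \cite{BarnesO2} and for exceptional subgroups \cite{KedExc}. Later work covers the toral part for every compact Lie group \cite{BGK}, and Greenlees \cite{Gr1d} gives a uniform account of a range of one--dimensional blocks. For toral parts these papers follow the strategy used for tori in \cite{GS}. One writes the sphere as a homotopy pullback of ring spectra, passes to a diagram of differential graded algebras, proves that the diagram is formal, and identifies a cellularisation of its category of modules.

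The closest predecessor of our argument is Shipley's treatment of the circle \cite{Sh}, which also compares compact generators on the two sides. She constructs quasi--isomorphisms between their differential graded endomorphism categories by calculating Massey products. Her argument takes a triangulated equivalence as input; see the introduction of \cite{GS} for the status of that input. Barnes and Roitzheim \cite{BR} observed that it proves a rigidity theorem. The reconstruction of a category from a torsion part and a local part is studied in \cite{BGPW}.\\

\paragraph{\textbf{The group $SO(3)$}}
Two features of the rotation group drive our proof. First, the Weyl group of any finite subgroup has rational homology in degree $0$ and at most one other degree. Second, after killing the spectra with finite isotropy, one is left with four copies of the derived category of $\bQ$: two for $SO(2)$, one for $O(2)$ and one for $SO(3)$. That the maximal torus is not normal requires no separate argument.\\

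\paragraph{\textbf{Main result}}
The closed subgroups of $SO(3)$ fall into a toral class $\cT$, a dihedral class $\cD$ and an exceptional class $\cE$. The algebraic category is the corresponding product
\[
d\cA(SO(3))= d\cA(SO(3),\cT)\times \Ch(\cA(SO(3),\cD))\times\prod_{(H),\,H\in\cE}\Ch(\bQ[W_{SO(3)}H]).
\]
As in \cite{Ked}, the first factor has the injective model structure and the others have projective ones. Their definitions are recalled in Sections \ref{sec:toral}, \ref{sec:dihedral} and \ref{sec:exc}.

\begin{thrm}[K\c{e}dziorek]
The model category of rational orthogonal $SO(3)$--spectra and the model category $d\cA(SO(3))$ are connected by a zig--zag of Quillen equivalences.
\end{thrm}

We deduce this from Theorems \ref{thm:toral}, \ref{thm:dihedral} and \ref{thm:exc} at the end of the paper.\\

\paragraph{\textbf{Contribution of this paper}}
The difficulty in the theorem is to control how the finite subgroups are glued to the infinite ones. We show that no coherence needs to be checked. The gluing is encoded by an exact functor out of a product of copies of $\Perf(\bQ)$, and such a functor is determined by the isomorphism classes of its values on the generators. These values are in turn determined by homotopy groups. This leads to the recognition theorem, Theorem \ref{thm:recognition}, which reduces the Main Theorem to finding Table \ref{table} on both sides.

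We therefore need neither the models for $SO(2)$ and $O(2)$ nor the equivalence of homotopy categories in \cite{GrSO3}. Commutative ring $G$--spectra, formality of diagrams, the cellularisation principle, Adams spectral sequences and Massey products do not appear. The equivariant input is the basic theory of geometric fixed points and tom Dieck's description of the Burnside ring. The remaining input is general theory of model categories and stable $\infty$--categories. Like the Main Theorem of \cite{Ked}, our statement does not concern monoidal structures. Our zig--zag comes from a general existence theorem and is less explicit than the one given there.

Several ingredients are borrowed. Lemma \ref{lem:gluing} is a categorical form of the Busby invariant of an extension of $C^*$--algebras. In substance it is a special case of the classification of Verdier sequences in \cite[Appendix A]{CDH}, see also \cite{Ef}, and we prove the case we need. Our cells are the basic cells of \cite{GrS1}, and our generators agree, up to shifts and summands, with those in \cite{BarnesO2,Ked}. What we add is the recognition theorem and the proof of the Main Theorem by means of it. Rigidity of the rational $SO(3)$--equivariant stable homotopy category comes as a by--product, see Corollary \ref{cor:rigid}.\\

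\paragraph{\textbf{Outline of the paper}}
Section \ref{sec:general} proves the recognition theorem and computes the table for spectra. It contains all of the topology. Sections \ref{sec:toral}, \ref{sec:dihedral} and \ref{sec:exc} each describe one factor of the algebraic model and find its part of the table.\\

\paragraph{\textbf{Notation}}
From now on $G=SO(3)$, $T=SO(2)$ and $W=O(2)/T=\{1,w\}$. We write $V^\pm$ for the eigenspaces of $w$ on a $\bQ[W]$--module $V$, and $\bQ_+$, $\bQ_-$ for the trivial and sign representations. Subgroups are closed, homology is rational, and suspension spectra are rationalised and written without $\Sigma^\infty$. In a stable $\infty$--category $\map(X,Y)$ is the mapping spectrum and $[X,Y]_n=\pi_n\map(X,Y)$. Ring spectra are associative, that is, $E_1$.

\section{General results}\label{sec:general}

We list the subgroups of $G$ in Section \ref{sec:subgroups} and prove the recognition theorem in Section \ref{sec:recognition}. In Section \ref{sec:top} we verify its hypotheses for rational $G$--spectra.

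\subsection{Closed subgroups of $SO(3)$}\label{sec:subgroups}
Up to conjugacy, the subgroups $H$ and their Weyl groups $W_GH=N_GH/H$ are the following. The dihedral group $D_{2n}$ has order $2n$.
\[
\begin{array}{c|ccc|cc|ccccc}
 &\multicolumn{3}{c|}{\cT}&\multicolumn{2}{c|}{\cD}&\multicolumn{5}{c}{\cE}\\ \hline
H&1&C_n\ (n\geq2)&T&D_{2n}\ (n\geq3)&O(2)&D_4&A_4&\Sigma_4&A_5&G\\
W_GH&G&O(2)&W&W&1&\Sigma_3&C_2&1&1&1
\end{array}
\]
Consider the space of conjugacy classes with finite Weyl group, topologised by the Hausdorff metric. In it the $D_{2n}$ converge to $O(2)$, and every point other than $O(2)$ is isolated.

\subsection{A recognition theorem}\label{sec:recognition}
Let $\cC$ be a presentable stable $\infty$--category with a set of compact objects $\sigma_a$. Let $\cK$ be the thick subcategory and $\Gamma\cC\simeq\Ind(\cK)$ the localising subcategory that they generate. Each object $X$ lies in an essentially unique cofibre sequence
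\[
\Gamma X\lra X\lra LX
\]
with $\Gamma X\in\Gamma\cC$ and $[\sigma_a,LX]_*=0$ for all $a$. Here $\Gamma$ is right adjoint to the inclusion of $\Gamma\cC$, and $[LX,LY]_*=[X,LY]_*$.

\begin{defn}\label{def:frame}
A \textbf{frame} in $\cC$ consists of a set of compact objects $\sigma_a$, the \textbf{cells}, and finitely many compact objects $S_1,\dots,S_r$, the \textbf{spheres}. Together they are required to generate $\cC$ and to satisfy the following conditions, where $L$ is defined by the cells.
\begin{itemize}
\item[(F1)] $[\sigma_a,\sigma_b]_*=0$ for $a\neq b$. The graded ring $[\sigma_a,\sigma_a]_*$ vanishes in negative degrees, is the rational group ring of a finite group in degree $0$, and is non--zero in at most one positive degree.
\item[(F2)] Each $[\sigma_a,S_i]_*$ is non--zero in at most one degree.
\item[(F3)] $[S_i,LS_j]_*$ is $\bQ$, in degree $0$, if $i=j$, and is zero if $i\neq j$.
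\item[(F4)] $[LS_i,\sigma_a]_*=0$ for all $i$ and $a$.
\end{itemize}
The \textbf{table} of the frame consists of the graded rings $[\sigma_a,\sigma_a]_*$ and their graded right modules $[\sigma_a,S_i]_*$.
\end{defn}

The table records no maps out of the spheres. We will show that it nevertheless determines $\cC$. Conditions (F1) and (F2) serve to identify $\Gamma\cC$ and the objects $\Gamma S_i$. We use the standard theory of ring spectra and their modules \cite[Section 7.1]{HA}. In particular, a module over a connective ring spectrum $A$ with a single non--zero homotopy group is determined by that graded $\pi_0A$--module.

\begin{lem}\label{lem:torsion}
Suppose $\cC$ and $\cC'$ have frames with the same indexing sets and isomorphic tables. Then there is an equivalence $\Gamma\cC\simeq\Gamma\cC'$ which takes $\sigma_a$ to $\sigma'_a$ and $\Gamma S_i$ to $\Gamma S'_i$, up to equivalence.
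\end{lem}
\begin{proof}
We first show that the ring spectrum $A=A_a=\map(\sigma_a,\sigma_a)$ is determined by $\pi_*A$. Write $\pi_0A=\bQ[\Pi]$, and let $N=\pi_mA$, with $m>0$, be the only other homotopy group which may be non--zero. The map $BGL_1A\to B(\bQ[\Pi]^\times)$ has fibre $K(N,m+1)$. The obstruction to lifting $B\Pi\to B(\bQ[\Pi]^\times)$ through it lies in $H^{m+2}(\Pi;N)$, which vanishes because $\Pi$ is finite and $N$ is rational. Since $A$ is rational, a lift gives a ring map $A_0=H\bQ[\Pi]\to A$ inducing the identity on $\pi_0$.

The cover $\Sigma^mN\simeq\tau_{\geq m}A\to A$ is now a map of $A_0$--bimodules. It extends to a ring map from the tensor algebra,
\[
A_0\oplus\Sigma^mN\oplus\Sigma^{2m}(N\otimes_{A_0}N)\oplus\cdots\lra A,
\]
which is an isomorphism on homotopy in degrees at most $m$. So $A$ is the $m$--truncation of a ring spectrum depending only on $\pi_*A$. This gives equivalences $A_a\simeq A'_a$ inducing the given isomorphisms on $\pi_0$.

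The functor
\[
\Gamma\cC\lra\prod_a\Mod(A_a),\qquad X\longmapsto(\map(\sigma_a,X))_a
\]
preserves colimits. As distinct cells are orthogonal, it takes the cells to compact generators and preserves the mapping spectra between them. Hence it is an equivalence, and the same holds for $\cC'$. The component of $\Gamma S_i$ at $a$ is $\map(\sigma_a,S_i)$, which by (F2) is determined by the table.
\end{proof}

To recover $\cC$ we use Verdier quotients, for which we refer to \cite[Theorem I.3.3]{NS}. If $\cK$ is a thick subcategory of a small stable $\infty$--category $\cB$, then exact functors out of $\cB/\cK$ are the same as exact functors out of $\cB$ which kill $\cK$. Mapping spectra in the quotient are given by the natural cofibre sequence
\begin{equation}\label{eq:verdier}
\colim_{(P\to Y)\in\cK_{/Y}}\map(X,P)\lra\map(X,Y)\lra\map_{\cB/\cK}(X,Y).
\end{equation}
Given a frame, let $\cB\subseteq\cC$ be the smallest stable subcategory containing $\cK$ and the $S_i$. Let $\cB_\Gamma\subseteq\Gamma\cC$ be the smallest one containing $\cK$ and the $\Gamma S_i$. Both are essentially small, and $\Gamma$ restricts to a functor $\cB\to\cB_\Gamma$ which is the identity on $\cK$.

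\begin{lem}\label{lem:gluing}
The following square is a pullback of $\infty$--categories.
\[
\xymatrix{\cB\ar[r]^{\Gamma}\ar[d]&\cB_\Gamma\ar[d]\\ \cB/\cK\ar[r]^{\overline\Gamma}&\cB_\Gamma/\cK}
\]
\end{lem}
\begin{proof}
Let $X,Y\in\cB$. By (F4) we have $\map(LX,P)=0$ for all $P\in\cK$, so that $\map(X,P)\simeq\map(\Gamma X,P)$. By adjunction $\cK_{/Y}\simeq\cK_{/\Gamma Y}$. Thus $\Gamma$ induces an equivalence between the first terms of the sequences (\ref{eq:verdier}) for $(X,Y)$ and for $(\Gamma X,\Gamma Y)$. The square is therefore cartesian on mapping spectra, which means that the functor from $\cB$ to the pullback is fully faithful.

Its essential image is a stable subcategory, and it contains the objects $(0,P)$ with $P\in\cK$. A general object of the pullback is a pair $(X,Z)$, with $X\in\cB$ and $Z\in\cB_\Gamma$, together with an equivalence $Z\simeq\Gamma X$ in $\cB_\Gamma/\cK$. Represent this equivalence by maps $Z\to Z'\leftarrow\Gamma X$ with cofibres in $\cK$. These give maps
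\[
(X,Z)\lra(X,Z')\longleftarrow(X,\Gamma X)
\]
in the pullback whose cofibres have the form $(0,P)$. The right hand object is in the image, and hence so are the other two.
\end{proof}

\begin{thm}\label{thm:recognition}
If two presentable stable $\infty$--categories have frames with the same indexing sets and isomorphic tables, then they are equivalent.
\end{thm}
\begin{proof}
Objects of $\cB$ are compact and $\Gamma Y=\colim_{\cK_{/Y}}P$, so (\ref{eq:verdier}) gives $\map_{\cB/\cK}(X,Y)\simeq\map(X,LY)$. By (F3), the category $\cB/\cK$ is generated by $r$ orthogonal objects $S_i$ with endomorphism ring spectrum $H\bQ$. Hence
\[
\cB/\cK\simeq\Perf(\bQ)^r,
\]
where $\Perf(\bQ)$ is the $\infty$--category of perfect complexes over $\bQ$, and $S_i$ corresponds to the $i$th copy of $\bQ$.

An exact functor out of $\Perf(\bQ)$ is determined up to equivalence by its value on $\bQ$. Indeed, $\Perf(\bQ)$ is the Verdier quotient of finite spectra by the rationally trivial ones, and an exact functor out of finite spectra is determined by its value on the sphere spectrum. An exact functor out of a finite product is the sum of its restrictions to the factors. So $\overline\Gamma$ is determined up to equivalence by the objects $\Gamma S_1,\dots,\Gamma S_r$.

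Lemma \ref{lem:torsion} now gives an equivalence between the diagram
\[
\Perf(\bQ)^r\lra\cB_\Gamma/\cK\longleftarrow\cB_\Gamma
\]
and the corresponding diagram for $\cC'$. By Lemma \ref{lem:gluing} we get $\cB\simeq\cB'$, and so $\cC\simeq\Ind(\cB)\simeq\Ind(\cB')\simeq\cC'$.
\end{proof}

\subsection{Idempotents, splitting and generators}\label{sec:top}
We use two standard facts about rational spectra for a compact Lie group, for which see \cite{LMS,MM,tD}. For a family $\cF$ of subgroups, $\tE\cF$ is the based space whose $K$--fixed points are contractible for $K\in\cF$ and are $S^0$ otherwise. The family of proper subgroups of $K$ is denoted $\cP_K$.
\begin{itemize}
\item[(G1)] The orbits are dualisable compact generators. The geometric fixed point functors $\Phi^K$ are symmetric monoidal, preserve colimits and jointly detect equivalences. They satisfy $\pi_*\Phi^KX=\pi_*^K(\tE\cP_K\wedge X)$, and carry natural Weyl group actions. On suspension spectra they are given by fixed point spaces.
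\item[(G2)] Sending $f$ to $K\mapsto\deg\Phi^Kf$ identifies $[S^0,S^0]_0$ with the ring of locally constant $\bQ$--valued functions on the space of conjugacy classes of subgroups with finite Weyl group.
\end{itemize}

Let $\SpG$ be the $\infty$--category of rational $G$--spectra. By (G2) there are idempotents $e_\cT$, $e_\cD$, $e_\cE$ and $e_G$ which have degree $1$ at the subgroups in $\cT$, $\cD$, $\cE$ and $\{G\}$ respectively, and degree $0$ elsewhere. (The degree at a cyclic group equals the degree at $T$, by (G2) for the group $T$.) The first three are orthogonal and sum to $1$, so
\begin{equation}\label{eq:split}
\SpG\simeq e_\cT\SpG\times e_\cD\SpG\times e_\cE\SpG .
\end{equation}
For an idempotent $e$, the $\infty$--category $e\SpG$ underlies the Bousfield localisation $L_{eS_\bQ}(\GSp)$ of orthogonal $G$--spectra at the summand $eS_\bQ$ of the rational sphere. The case $e=1$ is the model category of rational $G$--spectra. The next lemma lets us work with $\infty$--categories throughout.

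\begin{lem}\label{lem:quillen}
A combinatorial model category whose underlying $\infty$--category is equivalent to $e\SpG$ is connected to $L_{eS_\bQ}(\GSp)$ by a zig--zag of Quillen equivalences.
\end{lem}
\begin{proof}
The model category $L_{eS_\bQ}(\GSp)$ is simplicial, cofibrantly generated, proper and stable, see \cite[Sections III.4 and IV.6]{MM} and \cite{BarnesThesis}, and it has a set of compact generators. By \cite[Theorem 3.3.3]{SS}, any such model category is Quillen equivalent to modules over a small category enriched in symmetric spectra of simplicial sets. This module category is combinatorial. Every combinatorial model category is Quillen equivalent to a simplicial combinatorial one \cite{Dugger}. Finally, two simplicial combinatorial model categories with equivalent underlying $\infty$--categories are connected by Quillen equivalences \cite[Remark A.3.7.7]{HTT}.
\end{proof}

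\begin{defn}\label{def:topframe}
For each conjugacy class of finite subgroups $H$, put
\[
\sigma_H=G/H_+\wedge\tE\cF_H\simeq G_+\wedge_H\tE\cP_H,
\]
where $\cF_H$ is the family of subgroups of $G$ of order less than $|H|$. Split $G/T_+=S^2_+$ as $S_+\vee S_-$, where the antipodal map acts on $S_\pm$ by $\pm1$. Put $S_\cD=e_\cD\,G/O(2)_+$ and $S_G=e_GS^0$.
\end{defn}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c|c|cccc}
&&\multicolumn{4}{c}{[\sigma_H,S]_*\text{ for }S=}\\
H&[\sigma_H,\sigma_H]_*&S_+&S_-&S_\cD&S_G\\ \hline
1&\bQ[y]/(y^2)&\bQ&\Sigma^2\bQ&0&0\\
C_n,\ n\geq2&\bQ\langle w,x\rangle/(w^2-1,\ x^2,\ wx+xw)&\bQ_+&\bQ_-&0&0\\
D_{2n},\ n\geq3&\bQ[W]&0&0&\bQ_+&0\\
D_4,\ A_4,\ \Sigma_4,\ A_5&\bQ[W_GH]&0&0&0&0
\end{array}
\]
\caption{The table for $SO(3)$. The degrees are $|w|=0$, $|x|=1$, $|y|=3$.}\label{table}
\end{table}

\begin{prop}\label{prop:topframe}
The cells $\sigma_H$ and the spheres $S_+,S_-,S_\cD,S_G$ form a frame in $\SpG$, whose table is Table \ref{table}.
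\end{prop}
\begin{proof}
\emph{The cells.} Let $H$ be finite. By (G2) for $H$, there is an idempotent $e$ of degree $1$ at $H$ and $0$ at its proper subgroups. Geometric fixed points show that $eS^0\to S^0\to\tE\cP_H$ is an equivalence of rational $H$--spectra. So $\sigma_H$ is a retract of $G/H_+$, and is compact and dualisable. Moreover
\begin{equation}\label{eq:corep}
[\sigma_H,X]_*\cong e\pi_*^HX\cong\pi_*^H(\tE\cP_H\wedge X)=\pi_*\Phi^HX .
\end{equation}
The spectrum $\Phi^K\sigma_H$ vanishes unless $K$ is subconjugate to $H$ and has order at least $|H|$, that is, unless $K$ is conjugate to $H$. Hence distinct cells are orthogonal. We have $\Phi^H\sigma_H=(G/H)^H_+$, and (\ref{eq:corep}) evaluates $\Phi^Hf$ on the class of the identity coset.

The group $\Aut_G(G/H)\cong W_GH$ acts on $\sigma_H$, giving a ring map $H_*(\Aut_G(G/H))\to[\sigma_H,\sigma_H]_*$. Its composite with (\ref{eq:corep}) is induced by the homeomorphism $\Aut_G(G/H)\to(G/H)^H$. So $[\sigma_H,\sigma_H]_*$ is the Pontryagin ring $H_*(W_GH)$, and its degree $0$ part acts on (\ref{eq:corep}) through the Weyl group action. The first two rings in the table are $H_*(SO(3))$ and $H_*(O(2))$. This gives the column of rings and (F1).

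\emph{The spheres.} They are retracts of orbits, hence compact. The group $\pi_*\Phi^KS_\pm$ is the $(\pm1)$--eigenspace of the antipodal map on $H_*((S^2)^K)$. For $K=1$ these eigenspaces are $H_0(S^2)$ and $H_2(S^2)$. For $K=T$, and for $K=C_n$ with $n\geq2$, the fixed set consists of the two poles. They are exchanged both by the antipodal map and by the non--identity component of $N_GK=O(2)$, so we get $\bQ_\pm$. For $K\notin\cT$ the fixed set is empty.

A group $K\in\cD$ preserves exactly one line in $\bR^3$, so it has one fixed point in $G/O(2)=\bR P^2$. Thus $\Phi^KS_\cD$ is $S^0$ with trivial action for $K\in\cD$, and is zero otherwise. Finally, $\Phi^KS_G$ is $S^0$ for $K=G$ and is zero otherwise. By (\ref{eq:corep}) this gives the rest of the table and (F2).

\emph{Condition (F4).} For finite $K$ we have $\Phi^KLX=0$ by (\ref{eq:corep}). For infinite $K$ the functor $\Phi^K$ kills the cells, so $\Phi^KLX\simeq\Phi^KX$. Being monoidal, it also kills their duals $D\sigma_H$. Therefore $LX\wedge D\sigma_H\simeq0$, and $[LX,\sigma_H]_*=[LX\wedge D\sigma_H,S^0]_*=0$.

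\emph{Condition (F3) and generation.} Let $(K,e)$ be one of $(T,e_\cT)$, $(O(2),e_\cD)$ and $(G,e_G)$. The geometric fixed points of $eLX$ vanish at all proper subgroups of $K$. So $eLX\to\tE\cP_K\wedge eLX$ is an equivalence of $K$--spectra, and
\[
[e\,G/K_+,LX]_*=\pi_*^K(eLX)\cong\pi_*\Phi^KX .
\]
The three spectra $e\,G/K_+$ are $S_+\vee S_-$, $S_\cD$ and $S_G$. Summing over the four spheres we obtain
\begin{equation}\label{eq:sum}
\bigoplus_i[S_i,LX]_*\cong\pi_*\Phi^TX\oplus\pi_*\Phi^{O(2)}X\oplus\pi_*\Phi^GX .
\end{equation}
If $X$ is a sphere $S_j$, the right hand side is $\bQ$ in degree $0$. Then $LS_j\not\simeq0$, so the summand $[S_j,LS_j]_*=[LS_j,LS_j]_*$ is non--zero and must be the whole sum. This is (F3). If $X$ receives no non--zero graded maps from cells or spheres, then $X\simeq LX$, and all its geometric fixed points vanish by (\ref{eq:corep}) and (\ref{eq:sum}). Hence $X\simeq0$.
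\end{proof}

Each member of this frame lies in one factor of (\ref{eq:split}), and the members lying in a given factor form a frame there. Note also that frames and their tables are defined in terms of the triangulated homotopy category. So Theorem \ref{thm:recognition} and Lemma \ref{lem:quillen} have the following consequence.

\begin{cor}\label{cor:rigid}
Let $\cM$ be a stable combinatorial model category. If its homotopy category is triangulated equivalent to that of rational $SO(3)$--spectra, then the two model categories are connected by a zig--zag of Quillen equivalences.\qed
\end{cor}

\section{The toral part}\label{sec:toral}

We recall the algebraic category in Section \ref{sec:toralcat} and derive a formula for maps in its homotopy category in Section \ref{sec:toralmodel}. In Section \ref{sec:toralcomp} we use the formula to find the first two rows of Table \ref{table}.

\subsection{Categories $\cA(SO(3),\cT)$ and $d\cA(SO(3),\cT)$}\label{sec:toralcat}
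The definitions are those of \cite{GrSO3} and \cite[Section 3.2]{Ked}. Rings, modules and products are graded. For $n\geq1$ let $c_n$ have degree $-2$, let $w$ act on it by $-1$, and put $d=c_1^2$. Set
\[
\overline\cO=\bQ[d]\times\prod_{n\geq2}\bQ[c_n],\qquad R=\bQ[d]\times\Big(\prod_{n\geq2}\bQ[c_n]\Big)[W],
\]
where the group ring is twisted by $wc_n=-c_nw$. Let $e_n$ be the idempotent of the $n$th factor. Write $z_1=d$, and $z_n=c_n$ for $n\geq2$. The ring called $\cE^{-1}\cO_\cF$ in \cite{Ked} is
\[
t=\colim_j\Big(\prod_{n\leq j}\bQ[c_n^{\pm1}]\times\prod_{n>j}\bQ[c_n]\Big).
\]
A graded $\bQ[W]$--module $V$ gives an $R$--module
\[
t(V)=(\bQ[c_1^{\pm1}]\otimes V)^W\times\big((1-e_1)t\otimes V\big).
\]

\begin{defn}
The objects of $\cA=\cA(SO(3),\cT)$ are triples $(M,V,\beta)$ consisting of an $R$--module $M$, a graded $\bQ[W]$--module $V$ and an $R$--map $\beta\colon M\to t(V)$, subject to the condition
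\begin{itemize}
\item[($\star$)] the induced map $t\otimes_{\overline\cO}M\to t\otimes V$ is an isomorphism.
\end{itemize}
Morphisms are pairs of module maps $(\alpha,\phi)$ with $\beta'\alpha=t(\phi)\beta$. The objects of $d\cA=d\cA(SO(3),\cT)$ are objects of $\cA$ with a square--zero endomorphism of degree $-1$, and its morphisms are the chain maps.
\end{defn}

It is convenient to restate $(\star)$. Put
\[
M[z^{-1}]=\colim_j\Big(\prod_{n\leq j}(e_nM)[z_n^{-1}]\times(1-e_1-\dots-e_j)M\Big).
\]
Then $(\star)$ holds if and only if $\beta$ induces an isomorphism
\begin{equation}\label{eq:star}
M[z^{-1}]\cong t(V).
\end{equation}
On the factor $1-e_1$ this is the same statement. On the factor $e_1$ it follows because any $\bQ[c_1^{\pm1}]$--module $P$ with compatible $W$--action is $P^W\oplus c_1P^W$, so that taking invariants detects isomorphisms.

Both sides of (\ref{eq:star}) are exact functors that preserve colimits. Therefore $\cA$ and $d\cA$ are abelian, and kernels, colimits and homology are computed on $M$ and $V$ separately. Also, $d\cA$ is the pullback of locally presentable categories of differential graded modules along these two functors, so it is locally presentable \cite[Proposition 5.5.3.13]{HTT}. Its filtered colimits are exact, so it is a Grothendieck category.

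\subsection{Model category $d\cA(SO(3),\cT)$}\label{sec:toralmodel}
The injective model structure exists by the argument that Beke \cite{Beke} gives for chain complexes. We include it for completeness.

\begin{prop}\label{prop:model}
The monomorphisms and homology isomorphisms are the cofibrations and weak equivalences of a stable combinatorial model structure on $d\cA$.
\end{prop}
\begin{proof}
Monomorphisms in a Grothendieck category are generated by a set \cite[Proposition 1.12]{Beke}. The homology isomorphisms form an accessible class, since homology preserves filtered colimits. By Smith's theorem \cite[Theorem 1.7]{Beke}, two conditions remain to be checked. The first is that monomorphisms with acyclic cokernel are closed under pushout and transfinite composition, which holds because filtered colimits are exact. The second is that a map with the right lifting property for all monomorphisms is a homology isomorphism. Such a map is a split epimorphism, and its kernel is injective, hence a retract of its own cone, hence acyclic.

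Each object $X$ embeds in its acyclic cone with quotient the shift $\Sigma X$. So suspension is the shift, which is invertible.
\end{proof}

All objects are cofibrant. Consequently short exact sequences are cofibre sequences, and direct sums and unions of ascending sequences are homotopy colimits. The usual cylinder shows that $[Y,X]_*$ is the homology of the complex $\Hom(Y,X)$ of graded maps whenever $X$ is fibrant.

Call $Y=(N,U,\gamma)$ a \textbf{lattice} if it has zero differential, $N$ is a finitely generated projective $R$--module and $U$ is finite dimensional.

\begin{lem}\label{lem:formula}
Let $Y=(N,U,\gamma)$ be a lattice and let $X=(M,V,\beta)$ be any object of $d\cA$. Then $[Y,X]_*$ is naturally the homology of the homotopy fibre of
\begin{align*}
\delta\colon\Hom_R(N,M)\oplus\Hom_W(U,V)&\lra\Hom_R(N,t(V)),\\
(\alpha,\phi)&\longmapsto\beta\alpha-t(\phi)\gamma .
\end{align*}
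In particular, lattices are compact.
\end{lem}
\begin{proof}
As functors of $X$, the source and target of $\delta$ preserve homology isomorphisms and direct sums. So compactness follows from the formula, and to prove the formula we may assume that $X$ is fibrant. The kernel of $\delta$ is $\Hom(Y,X)$, so it suffices to show that $\delta$ is then surjective.

The forgetful functor $d\cA\to\cA$ has a left adjoint $Z\mapsto Z\oplus\Sigma^{-1}Z$, which sends monomorphisms to acyclic cofibrations. Hence $X$ is injective as an object of $\cA$. Let $\theta\colon N\to t(V)$ be a homogeneous $R$--map. After shifting $Y$ we may assume that it has degree $0$. The triple
\[
Z=\left(M\oplus N,\ V\oplus U,\ \begin{pmatrix}\beta&\theta\\0&\gamma\end{pmatrix}\right)
\]
satisfies (\ref{eq:star}) because the matrix is triangular. By injectivity, the inclusion $X\to Z$ has a retraction in $\cA$. Its components $\alpha\colon N\to M$ and $\phi\colon U\to V$ satisfy $\beta\alpha=\theta+t(\phi)\gamma$, so $\theta=\delta(\alpha,\phi)$.
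\end{proof}

\subsection{Comparison}\label{sec:toralcomp}
We give the algebraic generators the same names as their topological counterparts. Let $v$ be a basis of $\bQ_-$ and put
\[
N_+=\overline\cO\subseteq t(\bQ_+),\qquad N_-=\bQ[d]\,c_1^{-1}v\times\Big(\prod_{n\geq2}\bQ[c_n]\Big)v\subseteq t(\bQ_-).
\]
Both are summands of the free module $R\oplus\Sigma^2R$. So the inclusions define lattices $S_\pm=(N_\pm,\bQ_\pm,\subseteq)$, which will be the spheres.

Replacing the factor $e_nN_\pm$ by $z_ne_nN_\pm$ gives a sublattice $S_\pm(n)\subseteq S_\pm$. The quotient $k_n^\pm=S_\pm/S_\pm(n)$ is compact. It has $V=0$, and its module is one--dimensional and supported at $n$. This module is $\bQ_\pm$ in degree $0$ for $n\geq2$. For $k_1^+$ it is $\bQ$ in degree $0$, and $k_1^-\cong\Sigma^2k_1^+$. The cells will be
\[
\sigma_1=\Sigma^3k_1^+,\qquad \sigma_n=\sigma_n^+\oplus\sigma_n^-\quad\text{where }\sigma_n^\pm=\Sigma k_n^\mp\quad(n\geq2).
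\]

\begin{lem}\label{lem:cells}
For $X=(M,V,\beta)$ in $d\cA$ and $n\geq2$ we have
\begin{align*}
[\sigma_1,X]_*&\cong H_*\cone\big(d\colon\Sigma^{-4}e_1M\to e_1M\big),\\
[\sigma_n^\pm,X]_*&\cong H_*\cone\big(c_n\colon\Sigma^{-2}(e_nM)^\mp\to(e_nM)^\pm\big).
\end{align*}
If all of these groups vanish, then $[S_\pm,X]_*\cong H_*(V)^\pm$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:formula} to the inclusion $S_\pm(n)\subseteq S_\pm$. Restriction is an isomorphism on the two terms involving $V$, because $z_n$ acts invertibly on $e_nt(V)$. Hence $[k_n^\pm,X]_*$ is the homology of the homotopy fibre of
\[
\Hom_R(e_nN_\pm,M)\lra\Hom_R(z_ne_nN_\pm,M).
\]
For $k_1^+$ this map is multiplication by $d$ from $e_1M$ to $\Sigma^4e_1M$. For $n\geq2$ it is $c_n\colon(e_nM)^\pm\to\Sigma^2(e_nM)^\mp$. Shifting gives the two formulae.

If the groups vanish, then each $z_n$ acts invertibly on $e_nH_*M$. By (\ref{eq:star}) for $H_*X$, the map $\beta$ is a homology isomorphism. Lemma \ref{lem:formula} then gives $[S_\pm,X]_*\cong H_*\Hom_W(\bQ_\pm,V)$.
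\end{proof}

\begin{prop}\label{prop:toralframe}
The cells $\sigma_n$, $n\geq1$, and the spheres $S_+$, $S_-$ form a frame in the underlying $\infty$--category of $d\cA$. Its table agrees with the first two rows of Table \ref{table}, with $\sigma_n$ corresponding to $C_n$.
\end{prop}
\begin{proof}
\emph{Generation.} Suppose $X$ receives no non--zero graded maps from these objects. By Lemma \ref{lem:cells} and its proof, $H_*V=0$ and $H_*M\cong t(H_*V)=0$.

\emph{The table, (F1) and (F2).} We substitute into Lemma \ref{lem:cells}. Distinct cells are orthogonal, as they are supported at different $n$. The ring $[\sigma_1,\sigma_1]_*$ is $\bQ$ in degrees $0$ and $3$, so it is $\bQ[y]/(y^2)$. The groups $[\sigma_1,S_\pm]_*=e_1N_\pm/d\,e_1N_\pm$ are $\bQ$ and $\Sigma^2\bQ$. For $n\geq2$ we find
\[
[\sigma_n^\pm,\sigma_n^\pm]_*=\bQ,\quad[\sigma_n^\pm,\sigma_n^\mp]_*=\Sigma\bQ,\quad[\sigma_n^\pm,S_\pm]_*=\bQ,\quad[\sigma_n^\mp,S_\pm]_*=0 .
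\]
Let $w$ be the endomorphism of $\sigma_n$ which is $\pm1$ on $\sigma_n^\pm$, and let $x$ be the sum of generators of the two groups in degree $1$. Then $1,w,x,xw$ is a basis of $[\sigma_n,\sigma_n]_*$, and $w^2=1$, $x^2=0$, $wx=-xw$. Moreover $[\sigma_n,S_\pm]_*=\bQ_\pm$.

\emph{Condition (F3).} For $j\geq1$ let $S_\pm^j\supseteq S_\pm$ be the lattice whose module $N_\pm^j$ is obtained by replacing $e_nN_\pm$ by $z_n^{-j}e_nN_\pm$ for every $n\leq j$. The union of these lattices is
\[
E_\pm=(t(\bQ_\pm),\bQ_\pm,\mathrm{id}).
\]
Each $S_\pm^j/S_\pm$ has a finite filtration whose quotients are shifts of objects $k_n^+$ and $k_n^-$. So $E_\pm/S_\pm$ lies in the localising subcategory generated by the cells. Lemma \ref{lem:cells} gives $[\sigma_n,E_\pm]_*=0$ for all $n$. Therefore $LS_\pm\simeq E_\pm$, and (F3) follows from the last sentence of that lemma.

\emph{Condition (F4).} Let $k$ be $k_n^+$ or $k_n^-$, and use the same letter for its module. Lemma \ref{lem:formula} gives $[S_\pm^j,k]_*=\Hom_R(e_nN_\pm^j,k)$. For $j\geq n$ we have $e_nN_\pm^j=z_ne_nN_\pm^{j+1}$, and $z_n$ kills $k$. So the maps in this inverse system are eventually zero, and the Milnor sequence gives $[E_\pm,k]_*=0$.
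\end{proof}

\begin{thm}\label{thm:toral}
The model categories $L_{e_\cT S_\bQ}(\GSp)$ and $d\cA(SO(3),\cT)$ are connected by a zig--zag of Quillen equivalences.
\end{thm}
\begin{proof}
Propositions \ref{prop:topframe} and \ref{prop:toralframe} provide frames with isomorphic tables. Apply Theorem \ref{thm:recognition} and Lemma \ref{lem:quillen}.
\end{proof}

\section{The dihedral part}\label{sec:dihedral}

Here the abelian category has small projective generators, as in \cite[Section 5]{BarnesO2}, and the calculation takes place in degree $0$.

\subsection{Categories $\cA(SO(3),\cD)$ and $\Ch(\cA(SO(3),\cD))$}

\begin{defn}
An object $M$ of $\cA(SO(3),\cD)$ is given by $\bQ[W]$--modules $M_n$ for $n\geq3$, a vector space $M_\infty$ with trivial $W$--action, and a $W$--map
\[
M_\infty\lra\colim_j\prod_{n\geq j}M_n .
\]
Morphisms are families of module maps compatible with these structure maps.
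\end{defn}

This category is abelian, and kernels and colimits are computed componentwise. Let $\sigma_n$ be the object with $\bQ[W]$ at $n$ and zero elsewhere. Let $S_\cD$ be the object with $\bQ_+$ in every component, including $\infty$, and with the diagonal structure map.

\begin{lem}\label{lem:dihedral}
We have $\Hom(\sigma_n,M)=M_n$ and a natural exact sequence
\[
0\lra\bigoplus_{n\geq3}M_n^W\lra\Hom(S_\cD,M)\lra M_\infty\lra0 .
\]
The objects $\sigma_n$ and $S_\cD$ are small projective generators of $\cA(SO(3),\cD)$.
\end{lem}
\begin{proof}
The first formula is clear. A map $S_\cD\to M$ is an element of $M_\infty$ together with a sequence in $\prod_nM_n^W$ representing its image under the structure map. Such a sequence exists by averaging, and two choices differ in finitely many places. This gives the exact sequence. It follows that $\Hom(\sigma_n,-)$ and $\Hom(S_\cD,-)$ are exact, preserve sums and jointly detect the zero object.
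\end{proof}

Thus $\cA(SO(3),\cD)$ is the category of modules over a ring with several objects. Its chain complexes carry the usual projective model structure, which is stable and combinatorial. The weak equivalences and fibrations are the componentwise homology isomorphisms and surjections, so this is the model structure used in \cite{Ked}. For a projective object $P$ we have $[P,X]_*=H_*\Hom(P,X)$.

\subsection{Comparison}

\begin{thm}\label{thm:dihedral}
The model categories $L_{e_\cD S_\bQ}(\GSp)$ and $\Ch(\cA(SO(3),\cD))$ are connected by a zig--zag of Quillen equivalences.
\end{thm}
\begin{proof}
By Lemma \ref{lem:dihedral}, the cells $\sigma_n$ and the sphere $S_\cD$ are compact generators. Distinct cells are orthogonal, $[\sigma_n,\sigma_n]_*=\bQ[W]$ and $[\sigma_n,S_\cD]_*=\bQ_+$. This gives (F1), (F2) and the third row of Table \ref{table}.

Let $P\subseteq S_\cD$ be the subobject with $P_\infty=0$ and $P_n=\bQ_+$ for all $n$. It is a summand of $\bigoplus_n\sigma_n$, and in particular projective. The quotient $S_\cD/P$ is $\bQ$ concentrated at $\infty$. Hence $\Gamma S_\cD\simeq P$ and $LS_\cD\simeq S_\cD/P$, and the exact sequence of Lemma \ref{lem:dihedral} gives (F3). The restriction $[S_\cD,\sigma_n]_*\to[P,\sigma_n]_*$ is the identity of $\bQ[W]^W$, which gives (F4). Now apply Proposition \ref{prop:topframe}, Theorem \ref{thm:recognition} and Lemma \ref{lem:quillen}.
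\end{proof}

\section{The exceptional part}\label{sec:exc}

For $H\in\cE$ the group $W_GH$ is finite. We give $\Ch(\bQ[W_GH])$ the projective model structure, in which the free module of rank one is a compact generator.

\begin{thm}\label{thm:exc}
The model categories $L_{e_\cE S_\bQ}(\GSp)$ and $\prod_{(H),\,H\in\cE}\Ch(\bQ[W_GH])$ are connected by a zig--zag of Quillen equivalences.
\end{thm}
\begin{proof}
As cells take the free modules $\bQ[W_GH]$ in the four factors with $H$ finite. As sphere $S_G$ take $\bQ$ in the factor $H=G$. There are no non--zero maps between different factors, so $LS_G=S_G$ and (F1)--(F4) hold. The table is the last row of Table \ref{table}. Apply Proposition \ref{prop:topframe}, Theorem \ref{thm:recognition} and Lemma \ref{lem:quillen}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The model category $d\cA(SO(3))$ is combinatorial. By Theorems \ref{thm:toral}, \ref{thm:dihedral} and \ref{thm:exc}, its underlying $\infty$--category is equivalent to the right hand side of (\ref{eq:split}), and hence to $\SpG$. Lemma \ref{lem:quillen} with $e=1$ gives the zig--zag.
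\end{proof}

\end{document}
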